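\documentclass[twocolumn,american,prl]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\begin{document}

\title{Unbounded vorticity in nonlinear photonic crystals and the cutoff for ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a discrete rotation axis limits the charge of a vortex soliton. Let the medium have an $n$-fold axis and any nonlinearity that depends on the modulus of the field. We prove that a state of least energy with angular pseudomomentum $0<|l|<n/2$ has exactly one zero, of charge $l$. No mirror symmetry is needed. Without minimality there is no cutoff, even in periodic media. Every step-index crystal that is self-focusing on its axis has an arbitrarily small smooth periodic perturbation, with the same point symmetry, that supports symmetric solitons of all charges. Each of these solitons vanishes on the axis and nowhere else.
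\end{abstract}

\maketitle

A vortex is a zero of a complex field around which the phase winds by $2\pi v$. The integer $v$ is its charge, or vorticity, and in a homogeneous medium it can take any value. Ferrando, Zacar\'es and Garc\'ia-March argued from group theory that an $n$-fold rotation axis imposes $|v|<n/2$ on symmetric solitons, so that $|v|\le2$ in periodic crystals \cite{fzg}. This was developed into a charge rule for optical lattices \cite{kartashov05} and is still used to classify vortex solitons \cite{kartashov26}. Lattice solitons with a larger phase circulation on an outer contour are known \cite{kevrekidis,sakaguchi}. The accepted explanation is that the rule governs the central singularity and that off-axis vortices supply the excess \cite{garcia}, as simulations illustrate \cite{kartashov23}. A higher axial charge has been obtained at the focus of a freely diffracting beam \cite{ferrando14}, which is not a stationary state. The closest rigorous work that we know concerns the linear problem with mirror symmetry, where the multiplicity, ordering and nodal sets of the lowest state of each representation were analyzed \cite{helffer}. In this letter we prove the cutoff for nonlinear ground states, with or without mirrors. We then show that for general solitons it fails without bound in a single periodic crystal, even when there are no off-axis vortices.

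We study stationary states in the plane,
\begin{equation}
-\Delta\phi+V(x)\phi-L_{\rm NL}(|\phi|)\phi=\mathcal E\phi,\label{eq:main}
\end{equation}
where $V$ and $L_{\rm NL}$ are real and the medium is invariant under the rotation $R$ by $2\pi/n$. Symmetric solitons belong to the classes
\[
\mathcal D_l=\{\phi\in H^1(\mathbb R^2):\ \phi(Rx)=e^{2\pi il/n}\phi(x)\},
\]
and $l$, defined modulo $n$, is the angular pseudomomentum. Symmetry gives only $v\equiv l\pmod n$ for the axial charge. The stronger relation $v=l$ of Ref.~\cite{fzg} presupposes that the invariant factor $\phi\,e^{-il\theta}$ does not wind. The expansion of Ref.~\cite{garcia} presupposes that the lowest angular harmonic has a nonzero leading coefficient. Neither fact follows from symmetry.

The property that does enforce $v=l$ is minimality. Consider an energy
\begin{equation}
\mathcal H[\phi]=\int|\nabla\phi|^2\,dx+F[\,|\phi|\,],\label{eq:energy}
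\end{equation}
where $F$ is any functional of the modulus. It contains the potential and the nonlinearity, which may be focusing, defocusing, competing or nonlocal. We allow $F=+\infty$, so that constraints such as a fixed power are included. Let $\mathcal H_l$ be the infimum of $\mathcal H$ on $\mathcal D_l$, and call a nonzero minimizer of finite energy a ground state. Our only assumption is that each ground state obeys an equation $\Delta\phi=W\phi$ with $W$ real and locally bounded, as in Eq.~(\ref{eq:main}).

\medskip\noindent
\textbf{(A)} \emph{If $0<|l|<n/2$, every ground state in $\mathcal D_l$ vanishes only at the origin and has charge $v=l$ there. If such a ground state exists, there is $C_l>0$ with}
\begin{equation}
\mathcal H_{l'}\le\mathcal H_l+(l'^2-l^2)\,C_l\quad\text{\emph{for all integers} }l'.\label{eq:concave}
\end{equation}
\medskip

The proof uses the local theory of $\Delta\phi=W\phi$ \cite{hartman,hht}. Solutions lie in $W^{2,p}_{\rm loc}\subset C^1$ for all finite $p>2$, and a solution that vanishes on an open set is zero. Near a zero, a nontrivial real solution equals a nonzero homogeneous harmonic polynomial of some degree $m\ge1$ up to $o(r^m)$, and this expansion may be differentiated once. Its nodal set there consists of $2m$ arcs issuing from the zero. For a complex solution, in a local complex coordinate $z$, it follows that
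\begin{equation}
\phi=az^m+b\bar z^m+o(|z|^m),\qquad(a,b)\ne(0,0).\label{eq:local}
\end{equation}

Let $\phi$ be a ground state. By conjugation we may take $l>0$, and we put $\alpha=2\pi l/n<\pi$. At the origin, $a\neq0$ requires $m\equiv l$ and $b\ne0$ requires $m\equiv-l$ modulo $n$. These conditions exclude each other, so the origin is an isolated zero with $v\equiv l\pmod n$.

The set $\Omega=\{\phi\ne0\}$ is connected. Indeed, the component that surrounds the origin is $R$-invariant. Reversing the sign of $\phi$ outside it gives another ground state, which solves the same linear equation and agrees with $\phi$ on an open set. The two therefore coincide.

We now replace the phase of $\phi$ by one that has no off-axis vortices. We use a distance function of the kind familiar from the theory of minimal geodesics \cite{bangert}. Let $\widetilde\Omega$ be the lift of $\Omega$ to polar coordinates $r>0$, $\theta\in\mathbb R$. It is connected and invariant under the shift $T:\theta\mapsto\theta+2\pi/n$. Put $\mu=|\nabla\arg\phi|$, and let $d(x,x')$ be the infimum of $\int\mu\,|dx|$ over paths in $\widetilde\Omega$ from $x$ to $x'$. Then
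\begin{equation}
d(x,T^jx)\ge\alpha|j|,\qquad j\in\mathbb Z.\label{eq:loops}
\end{equation}
To see this, project a path from $x$ to $T^jx$ to the cylinder obtained by identifying points under $T$. The result is a closed curve that winds $j$ times, which we may take to be polygonal and in general position. Cut it at its crossings into simple loops. A simple loop on a cylinder winds $0$ or $\pm1$ times, so at least $|j|$ of the loops wind $\pm1$ times. Along each of these the phase changes by $\pm\alpha$ modulo $2\pi$, and so its length is at least $\alpha$.

Fix $x_0\in\widetilde\Omega$ and define
\begin{equation}
\Theta(x)=\inf_{j\in\mathbb Z}\left[d(x,T^jx_0)+\alpha j\right].
\end{equation}
By Eq.~(\ref{eq:loops}), $\Theta(x)\ge-d(x,x_0)$. Hence $\Theta$ is finite and locally Lipschitz, with $|\nabla\Theta|\le\mu$ and $\Theta(Tx)=\Theta(x)+\alpha$. Set $\tilde\phi=|\phi|e^{i\Theta}$ on $\Omega$ and $\tilde\phi=0$ elsewhere. Approximation by $(|\phi|-\delta)_+e^{i\Theta}$ shows that $\tilde\phi\in\mathcal D_l$ and $|\nabla\tilde\phi|\le|\nabla\phi|$ almost everywhere. The modulus is unchanged, so $\tilde\phi$ is also a ground state. In particular $\tilde\phi$ and $\Theta$ are $C^1$.

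The current $J={\rm Im}(\tilde\phi^*\nabla\tilde\phi)=|\phi|^2\nabla\Theta$ is integrable and divergence free. It has an $R$-invariant stream function $s\in W^{2,p}_{\rm loc}$, $p>2$. Sard's theorem holds in this class \cite{depascale}, and by the coarea formula almost every level set of $s$ has finite length. Almost every level is therefore a union of Jordan curves on which $J\ne0$. We call these curves regular streamlines.

Since $\Theta$ increases strictly along a regular streamline, the curve must enclose the origin, and the total increase is $2\pi l$. The curve is $R$-invariant, because its rotated copy lies on the same level, encloses the origin and bounds the same area. Consequently, \emph{the phase gains at most $\alpha$ along any arc of a regular streamline that is disjoint from its rotated copies.}

Suppose that $\tilde\phi$ vanishes at $x_1\ne0$, and apply Eq.~(\ref{eq:local}) there. If $|a|\ne|b|$, the phase winds $\pm m$ times around $x_1$, which is impossible because $\Theta$ is single valued. Thus $|a|=|b|$. After multiplication by a constant phase, $\tilde\phi=A+iB$ with $A,B$ real and
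\[
|\nabla A|\ge c\,r^{m-1},\quad B=o(r^m),\quad\nabla B=o(r^{m-1}),
\]
where now $r=|x-x_1|$.

Assume that there are points $q\to x_1$ with $A(q)=0$ and $B(q)\ne0$, say $B(q)=B_0>0$. At such a point $J=A\nabla B-B\nabla A$ is normal to the nodal arc of $A$. After moving $q$ slightly along that arc, we may assume that it lies on a regular streamline. Fix $K$ with $\pi-2\arctan(2/K)>\alpha$. Follow the streamline in both directions for as long as
\[
|A|\le KB_0,\quad B_0/2\le B\le2B_0,\quad|x-q|\le|q-x_1|/2.
\]
On this arc the direction of $J$ differs from that of $-\nabla A$ by $o(1)$, and $dB/dA=o(1)$. Hence $A$ reaches both values $\pm KB_0$ within a length $O(B_0/|q-x_1|^{m-1})=o(|q-x_1|)$, while $B$ changes by $o(B_0)$. The phase then gains more than $\alpha$ on a short arc near $x_1$, a contradiction.

So $B$ vanishes on the nodal set of $A$ near $x_1$, and the zero set of $\tilde\phi$ there consists of $2m\ge2$ arcs. This holds at every off-axis zero. The off-axis zeros thus form a closed, locally finite graph without end points. If it were not empty, it would contain a Jordan curve or a simple curve going to infinity in both directions. Either would disconnect $\Omega$. We conclude that $|\phi|>0$ away from the origin.

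We can now write $\phi=|\phi|e^{i\Phi}$ with $\Phi(Tx)=\Phi(x)+2\pi v/n$. For any integer $l'$, the field $|\phi|e^{il'\Phi/v}$ lies in $\mathcal D_{l'}$ and has energy
\[
\mathcal H_l+(l'^2-v^2)\,C_l,\qquad C_l=v^{-2}\!\int|\phi|^2|\nabla\Phi|^2dx>0.
\]
The choice $l'=l$ gives $|v|\le l$, and therefore $v=l$. The other choices give Eq.~(\ref{eq:concave}). This proves (A).

Three consequences follow for these ground states. First, their charge obeys $|v|<n/2$, whatever the nonlinearity. Second, there are no off-axis vortices, so every simple contour around the axis measures the same vorticity. Third, when ground states exist for $0<l<n/2$, the energy $\mathcal H_l$ is a strictly increasing and concave function of $l^2$ on $0\le l<n/2$.

We turn to periodic media, where $n\le6$. For the ground states just considered, (A) gives the bound $|v|\le2$ of Ref.~\cite{fzg}. We show that no bound holds for all symmetric solitons. Take the Kerr equation
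\begin{equation}
-\Delta\phi+V(x)\phi-\gamma(x)|\phi|^2\phi=\mathcal E\phi.\label{eq:kerr}
\end{equation}
Let $\Lambda$ be a lattice and $G=\mathcal C_n$ or $\mathcal C_{nv}$ a point group that preserves it. Let $V_0$ and $\gamma$ be real, bounded, $\Lambda$-periodic and $G$-invariant. Assume that near the origin $V_0$ is constant and $\gamma$ is a positive constant.

\medskip\noindent
\textbf{(B)} \emph{For every $k\in\mathbb N$ and $\delta>0$ there is a real, smooth, $\Lambda$-periodic, $G$-invariant function $P$, with $\|P\|_{C^k}<\delta$ and supported within distance $\delta$ of $\Lambda$, that has the following property. For every integer $v\ne0$, Eq.~(\ref{eq:kerr}) with $V=V_0+P$ has exponentially decaying solutions in $\mathcal D_v$, at infinitely many values of $\mathcal E$, that vanish only at the origin and have charge $v$ there.}
\medskip

One potential thus serves all charges. The solitons will be narrow, and each will be tuned by a part of $P$ that lives on its own length scale. Using the potential as an unknown to overcome a possible degeneracy is an old device \cite{uhlenbeck}. Here it must also prevent the core from splitting.

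We normalize $V_0=0$ and $\gamma=1$ on a disk $|x|<r_0$, where $r_0$ is less than $\delta$ and less than half the shortest lattice vector. If there are mirrors, we let $\theta\mapsto-\theta$ be one of them. By conjugation it suffices to treat $v>0$. With $\mathcal E=-\varepsilon^{-2}$ and $\phi(x)=\varepsilon^{-1}\psi(y)$, $y=x/\varepsilon$, Eq.~(\ref{eq:kerr}) becomes
\begin{equation}
(1-\Delta+U)\psi=\gamma_\varepsilon|\psi|^2\psi,\label{eq:scaled}
\end{equation}
where $U(y)=\varepsilon^2V(\varepsilon y)$ and $\gamma_\varepsilon(y)=\gamma(\varepsilon y)$. For $U=0$ and $\gamma_\varepsilon=1$ there is a solution $\psi_0=f(r)e^{iv\theta}$ with $f>0$ for $r>0$ \cite{iaia,mizumachi}. The profile is analytic for $r>0$. It behaves as a positive multiple of $r^v$ at the origin and of $r^{-1/2}e^{-r}$ at infinity. We do not assume that $\psi_0$ is nondegenerate.

We first solve the linearized problem in spaces that have the required zero built in. Put
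\[
\omega(y)=\min(|y|,1)^v\,e^{-0.9|y|}.
\]
Let $Y$ be the space with norm $\|g/\omega\|_2$ and $X$ the space with norm $\|\eta/\omega\|_2+\|\eta/\omega\|_\infty$. Both are regarded as real spaces. The operator $\mathcal G=(1-\Delta)^{-1}$ has kernel $K_0(|y-y'|)/2\pi$, and for $g\in Y$ and $|y|\le1$,
\begin{equation}
\mathcal Gg=\sum_{|m|<v}a_m(g)I_{|m|}(|y|)e^{im\theta}+O(|y|^v\|g\|_Y).\label{eq:jets}
\end{equation}
Here $I_m,K_m$ are the modified Bessel functions, and
\[
a_m(g)=\frac1{2\pi}\int K_{|m|}(|y'|)e^{-im\theta'}g(y')\,dy'
\]
are bounded functionals on $Y$. Indeed, for $|y'|>2|y|$ the terms with $|m|\ge v$ in the addition formula for $K_0$ sum to $O(|y|^v/|y'|^v)$. The region $|y'|\le2|y|$ contributes $O(|y|^v\|g\|_Y)$ to every term, by the Schwarz inequality.

Let $Y_0\subset Y$ be the subspace, of finite codimension, on which all these $a_m$ vanish. Equation~(\ref{eq:jets}) and the fact that $e^{0.9|y|}K_0(|y|)\in L^1\cap L^2$ show that $\mathcal G:Y_0\to X$ is bounded. The linearization at $\psi_0$ is
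\[
L=1-\Delta-\mathcal B,\qquad\mathcal B\eta=2f^2\eta+\psi_0^2\eta^*.
\]
The map $\mathcal{BG}:Y_0\to Y$ is compact, because $\mathcal G$ gains two derivatives and $f^2$ tends to zero at the origin and at infinity. So $L\mathcal GY_0$ is closed and has finite codimension in $Y$.

We claim that $Y$ is spanned by $L\mathcal GY_0$, by $i\psi_0$, and by the functions $p\psi_0$ with $p$ real, smooth and supported in $1<|y|<2$. Otherwise some $\zeta\neq0$ with $\omega\zeta\in L^2$ is orthogonal to all of them for the pairing ${\rm Re}\int\zeta^*g$. Smooth functions with compact support away from the origin belong to $\mathcal GY_0$. Hence $L\zeta=0$ for $y\ne0$, and by elliptic regularity $\zeta$ is real analytic there. Orthogonality to $p\psi_0$ gives ${\rm Re}(\zeta^*\psi_0)=0$ on the annulus, and so for all $y\ne0$. Thus $\zeta=i\chi\psi_0$ with $\chi$ real. The equation $L\zeta=0$ now reads
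\[
\nabla\cdot(f^2\nabla\chi)+2ivf^2r^{-2}\partial_\theta\chi=0.
\]
It follows that $\chi$ is radial and $rf^2\chi'$ is constant. If this constant were nonzero, $|\zeta|$ would grow like $r^{-1/2}e^r$, contrary to $\omega\zeta\in L^2$. So $\zeta$ is a real multiple of $i\psi_0$, and orthogonality to $i\psi_0$ gives $\zeta=0$. This proves the claim.

Because the codimension is finite, finitely many functions $p$ suffice. The group $G$ acts on fields by $\psi\mapsto e^{-2\pi iv/n}\psi\circ R$ and, if there are mirrors, by $\psi\mapsto\psi^*(r,-\theta)$. This action fixes $\psi_0$, preserves $Y_0$ and commutes with $\mathcal G$ and $\mathcal B$. Averaging a bounded right inverse over $G$, we obtain a finite-dimensional space $\mathcal P_v$ of $G$-invariant functions $p$ and a bounded linear map $g\mapsto(\eta,p,\lambda)\in X\times\mathcal P_v\times\mathbb R$ such that
\begin{equation}
L\eta+p\psi_0+i\lambda\psi_0=g\label{eq:inverse}
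\end{equation}
for every invariant $g\in Y$. Here $\eta\in H^2$ is invariant, and $\lambda=0$ if $G$ contains mirrors.

Next we construct one soliton. Put $\sigma(\varepsilon)=\exp(-\varepsilon^{-1/2})$, and fix $M=\|V_0\|_\infty+1$ and a radius $a\le r_0$. Let $V_*$ be any real, $\Lambda$-periodic, $G$-invariant background with
\begin{equation}
|V_*|\le M\ \text{ everywhere},\quad|V_*|\le\sigma(\varepsilon)\ \text{ for }|x|<a.\label{eq:background}
\end{equation}
We look for a potential $V=V_*+P_{\varepsilon,p}$, where
\[
P_{\varepsilon,p}(x)=\varepsilon^{-2}\sum_{\ell\in\Lambda}p\Big(\frac{x-\ell}\varepsilon\Big),\qquad p\in\mathcal P_v.
\]
Then $U=U_*+p+p^\sharp$, where $U_*(y)=\varepsilon^2V_*(\varepsilon y)$ and $p^\sharp$ collects the terms with $\ell\ne0$. Add $i\lambda\psi$ to the left side of Eq.~(\ref{eq:scaled}) and write $\psi=\psi_0+\eta$. The result is Eq.~(\ref{eq:inverse}) with
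\begin{align*}
g={}&-(U_*+p^\sharp)\psi-(p+i\lambda)\eta+(\gamma_\varepsilon-1)|\psi|^2\psi\\
&+\big(|\psi|^2\psi-f^2\psi_0-\mathcal B\eta\big).
\end{align*}

The functions $p^\sharp$ and $\gamma_\varepsilon-1$ vanish for $|y|<a/\varepsilon$ when $\varepsilon$ is small, and $f\le C\omega e^{-|y|/10}$. At $(\eta,p,\lambda)=0$ we therefore have
\[
\|g\|_Y\le C(\varepsilon^2\sigma+e^{-c/\varepsilon})=o(\sigma).
\]
On the ball of radius $\sigma$, the Lipschitz constant of $g$ is $O(\varepsilon^2+\sigma+e^{-c/\varepsilon})$. For small $\varepsilon$ the contraction principle gives an invariant solution with
\begin{equation}
\|\eta\|_X+\|p\|+|\lambda|\le\sigma(\varepsilon).\label{eq:small}
\end{equation}
The threshold for $\varepsilon$ is the same for all $V_*$ obeying Eq.~(\ref{eq:background}), and $p$ depends continuously on $V_*$ in the uniform norm. Multiplying the equation by $\psi^*$, integrating and taking the imaginary part gives $\lambda=0$. Hence $\psi$ solves Eq.~(\ref{eq:scaled}).

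On any fixed disk $f/\omega$ is bounded below. So Eq.~(\ref{eq:small}) gives $|\eta|<|\psi_0|$ on that disk minus the origin, once $\varepsilon$ is small. The origin is then the only zero in the disk, and its charge is $v$.

We must still exclude zeros in the tail, where the lattice is not a small correction. The far field of the Green function of a fixed periodic operator is known \cite{murata}, but we need control that is uniform as $\varepsilon\to0$. We obtain it from the heat kernel. Let $V$ be any real $\Lambda$-periodic potential with $|V|\le M'=M+1$. By the Feynman--Kac formula, the kernel of $e^{t(\Delta-V)}$ is the free kernel multiplied by
\[
e^{w(t,x,x')}=\mathbb E\exp\Big(-\int_0^tV(Z_s)\,ds\Big).
\]
Here $Z_s=x'+(x-x')s/t+\beta_s$, and $\beta$ is the Brownian bridge with generator $\Delta$ that vanishes at times $0$ and $t$. Clearly $|w|\le M't$. We claim that
\begin{equation}
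|w(t,x,x'+h)-w(t,x,x')|\le C|h|^{1/2},\quad|h|\le1,\label{eq:holder}
\end{equation}
where $C$ depends only on $M'$ and $\Lambda$.

Let $\langle\cdot\rangle$ denote the expectation with weight proportional to $\exp(-\int V(Z_s)ds)$. Let $\xi$ be a piecewise linear path with $\xi(0)=h$ and $\xi(t)=0$. Apply the Cameron--Martin formula to the shift $\xi(s)-h(1-s/t)$, and then Jensen's inequality. Since $\int d\beta=0$, this gives
\begin{align}
&w(t,x,x'+h)-w(t,x,x')\nonumber\\
&\quad\ge-\frac12\Big\langle\int\dot\xi\cdot d\beta\Big\rangle-\frac14\int|\dot\xi|^2ds\nonumber\\
&\qquad-2M'\,|\{s:\xi(s)\notin\Lambda\}|.\label{eq:jensen}
\end{align}
The last term uses periodicity: a shift by a lattice vector does not change $V$.

Put $\tau_0=|h|^{1/2}$ for the $h\neq0$ in Eq.~(\ref{eq:holder}). If $t<2\tau_0$, that estimate follows from $|w|\le M't$. Otherwise divide $[0,t]$ into at least two equal windows, of length $\tau\in[\tau_0,2\tau_0]$. Let $b_i$ be the mean $\langle\cdot\rangle$ of the increment of $\beta$ over the $i$th window, so that $\sum_ib_i=0$.

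First use Eq.~(\ref{eq:jensen}) with zero end points. Let $\xi$ move linearly from $0$ to $\ell\in\Lambda$ in window $i$, rest there, and return to $0$ in a later window $j$. We obtain
\[
-\ell\cdot(b_i-b_j)\le|\ell|^2+8M'\tau^2.
\]
Taking for $\ell$ two basis vectors and their negatives gives $|b_i-b_j|\le C$, and hence $|b_1|\le C$. Now let $\xi$ move linearly from $h$ to $0$ in the first window and stay at $0$. The right side of Eq.~(\ref{eq:jensen}) is then at least $-C(|h|/\tau+\tau)\ge-C'|h|^{1/2}$. Exchanging the two points proves Eq.~(\ref{eq:holder}).

Suppose now that solutions obeying Eq.~(\ref{eq:small}) had zeros $y$ along a sequence with $\varepsilon\to0$ and $|y|\to\infty$. The potential may vary along the sequence, subject to $|V|\le M'$. We may assume that $y/|y|$ tends to a unit vector $\hat e$. Let $\Gamma$ be the Green function of $1-\Delta+U$, so that
\[
\psi(y)=\int\Gamma(y,y')S(y')\,dy',\qquad S=\gamma_\varepsilon|\psi|^2\psi.
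\]
We have $|S|\le Ce^{-2.7|y'|}$, and $S\to f^2\psi_0$ uniformly on compact sets. Writing $\Gamma$ as a time integral of the heat kernel, with time $|y|u/2$, gives
\begin{align*}
\Gamma(y,y')=\int_0^\infty\frac{du}{4\pi u}\exp\Big[&-\frac{|y|}2\Big(u+\frac1u\Big)+\frac{y\cdot y'}{|y|u}\\
&-\frac{|y'|^2}{2|y|u}+w\Big],
\end{align*}
where $w=w(\varepsilon^2|y|u/2,\varepsilon y,\varepsilon y')$. Since $|w|\le M'\varepsilon^2|y|u/2$, the integral concentrates at $u=1$ for bounded $y'$. By Eq.~(\ref{eq:holder}), replacing $y'$ by $0$ changes $w$ by $O(\varepsilon^{1/2})$, uniformly in $u$ and $y$. Therefore
\begin{equation}
\Gamma(y,y')/\Gamma(y,0)\to e^{\hat e\cdot y'}\label{eq:martin}
\end{equation}
uniformly for $y'$ in compact sets.

To control large $y'$, put $Q(y)=\int\Gamma(y,y')e^{-2|y'|}dy'$. For small $\varepsilon$ we have $|U|\le1/2$, and then
\[
(1-\Delta+U)\big(Q+e^{-2|y|}\big)\le0\quad\text{for }|y|\ge2.
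\]
On $|y|=2$ we have $Q\le2$ and $\Gamma(y,0)\ge c>0$. The maximum principle gives $Q(y)\le C\,\Gamma(y,0)$ for $|y|\ge2$. The region $|y'|>\rho$ thus contributes at most $Ce^{-0.7\rho}\,\Gamma(y,0)$ to $\psi(y)$. Together with Eq.~(\ref{eq:martin}), this yields
\begin{equation}
\frac{\psi(y)}{\Gamma(y,0)}\to2\pi e^{iv\arg\hat e}\int_0^\infty I_v(r)f(r)^3\,r\,dr\ne0,
\end{equation}
which contradicts $\psi(y)=0$. So for all small $\varepsilon$ there are no zeros outside a fixed disk, and the origin is the only zero. The threshold for $\varepsilon$ is again independent of $V_*$.

It remains to place all the solitons in one crystal. Let $v_1,v_2,\dots$ be a sequence in which every positive integer occurs infinitely often. Choose $\varepsilon_1,\varepsilon_2,\dots$ recursively, with $a_1=r_0$, $a_j=\varepsilon_{j-1}$ and $\sigma_j=\sigma(\varepsilon_j)$. We require that $2\varepsilon_j<a_j$ and that $\varepsilon_j$ lie below the thresholds found above for $v=v_j$ and $a=a_j$. We also require
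\begin{equation}
\|P_{\varepsilon_j,p}\|_{C^{k+j}}\le2^{-j-1}\min(\delta,1,\sigma_1,\dots,\sigma_{j-1})\label{eq:sum}
\end{equation}
for all $p$ in the closed ball $\mathcal K_j$ of radius $\sigma_j$ in $\mathcal P_{v_j}$. This is possible because $\sigma(\varepsilon)$ decays faster than any power of $\varepsilon$.

For any sequence $(p_i)\in\prod_i\mathcal K_i$ and any $j$, the background
\[
V_*^{(j)}=V_0+\sum_{i\ne j}P_{\varepsilon_i,p_i}
\]
satisfies Eq.~(\ref{eq:background}) with $\varepsilon=\varepsilon_j$ and $a=a_j$. Indeed, the terms with $i<j$ vanish for $|x|<a_j$, and those with $i>j$ add up to at most $\sigma_j$. The construction of one soliton therefore returns an element $p_j'\in\mathcal K_j$. By Eq.~(\ref{eq:sum}) the series converge uniformly, so the map $(p_j)\mapsto(p_j')$ is continuous in the product topology. The product $\prod_j\mathcal K_j$ is compact and convex, and the Schauder--Tychonoff theorem gives a fixed point.

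At this fixed point put $P=\sum_jP_{\varepsilon_j,p_j}$. By Eq.~(\ref{eq:sum}), $P$ is smooth and $\|P\|_{C^k}<\delta$. For every $j$, the potential $V_0+P$ supports a soliton with $\mathcal E=-\varepsilon_j^{-2}$ whose only zero is an axial vortex of charge $v_j$. This proves (B).

As an illustration, consider a perfectly periodic photonic crystal fiber in the scalar approximation, where $V_0$ and $\gamma$ take one value in the glass and another in the holes. Result (B) applies to every rotation axis that lies in the glass. Examples are the center of a cell in a square array of holes ($\mathcal C_{4v}$) and the center of a hexagon in a honeycomb array ($\mathcal C_{6v}$). An arbitrarily weak smooth grading of the glass index, repeated in each cell, produces symmetric solitons of charge $3,4,5,\dots$. Each has the same vorticity on every simple contour around the axis. The conclusion also extends to smooth optical lattices with $\gamma=1$. A continuous potential can be flattened near the lattice points by a uniformly small change, so crystals with solitons of all charges are dense in the uniform norm.

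Result (B) concerns a tuned perturbation, and further perturbations may split the cores. It makes no claim about dynamical stability. Result (A) describes ground states whenever they exist and does not treat the classes $l=0$ and $l=n/2$. Together the two results show that the vorticity cutoff is a consequence of energy minimization in the plane, and that point symmetry and periodicity alone place no bound on the charge.

\begin{thebibliography}{99}
\bibitem{fzg} A. Ferrando, M. Zacar\'es, and M.-\'A. Garc\'ia-March, Phys. Rev. Lett. \textbf{95}, 043901 (2005); arXiv:nlin/0411005.
\bibitem{kartashov05} Y. V. Kartashov, A. Ferrando, A. A. Egorov, and L. Torner, Phys. Rev. Lett. \textbf{95}, 123902 (2005).
\bibitem{kartashov26} Y. V. Kartashov, \emph{Vortex solitons in star networks}, arXiv:2609.13951.
\bibitem{kevrekidis} P. G. Kevrekidis, B. A. Malomed, Z. Chen, and D. J. Frantzeskakis, Phys. Rev. E \textbf{70}, 056612 (2004).
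\bibitem{sakaguchi} H. Sakaguchi and B. A. Malomed, Europhys. Lett. \textbf{72}, 698 (2005).
\bibitem{garcia} M.-\'A. Garc\'ia-March, A. Ferrando, M. Zacar\'es, S. Sahu, and D. E. Ceballos-Herrera, Phys. Rev. A \textbf{79}, 053820 (2009).
\bibitem{kartashov23} Y. V. Kartashov, \emph{Vortex solitons in large-scale waveguide arrays with adjustable discrete rotational symmetry}, arXiv:2309.04883.
\bibitem{ferrando14} A. Ferrando, \emph{Discrete-Gauss states and the generation of focussing dark beams}, arXiv:1403.2699.
\bibitem{helffer} B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and N. Nadirashvili, Geom. Funct. Anal. \textbf{12}, 989 (2002).
\bibitem{hartman} P. Hartman and A. Wintner, Amer. J. Math. \textbf{75}, 449 (1953).
\bibitem{hht} B. Helffer, T. Hoffmann-Ostenhof, and S. Terracini, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26}, 101 (2009).
\bibitem{bangert} V. Bangert, Dynamics Reported \textbf{1}, 1 (1988).
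\bibitem{depascale} L. De Pascale, Indiana Univ. Math. J. \textbf{50}, 1371 (2001).
\bibitem{uhlenbeck} K. Uhlenbeck, Amer. J. Math. \textbf{98}, 1059 (1976).
\bibitem{iaia} J. Iaia and H. Warchall, J. Differential Equations \textbf{119}, 533 (1995).
\bibitem{mizumachi} T. Mizumachi, Differential Integral Equations \textbf{18}, 431 (2005).
\bibitem{murata} M. Murata and T. Tsuchida, J. Differential Equations \textbf{195}, 82 (2003).
\end{thebibliography}

\end{document}
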